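\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Bz}{\mathbf B_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathcal H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title{\Large\bf A Short Proof of the Dimension Estimates\\ for Circular $(s,t)$-Furstenberg Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that circular $(s,t)$-Furstenberg sets in $\R^2$ have Hausdorff dimension at least
\[
s+\max\{t/3,\ \min\{s,t\}\}\qquad\text{for all } 0<s\le1,\ 0<t\le3 .
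\]
This contains the theorems of Liu and of F\"assler, Liu and Orponen, and Wolff's theorem on circular Kakeya sets. Tangencies are controlled by a signed count of four-cycles, and the only result we quote is Frostman's lemma.
\end{abstract}

\section{Introduction}

For $z=(x,r)\in\R^3_+:=\R^2\times(0,\infty)$, let $S(z)$ be the circle with center $x$ and radius $r$. A set $F\subset\R^2$ is a \emph{circular $(s,t)$-Furstenberg set} if, for some $K\subset\R^3_+$,
\[
\dimH K\ge t\qquad\text{and}\qquad \dimH(F\cap S(z))\ge s\quad\text{for all } z\in K .
\]
Neither $F$ nor $K$ is assumed to be measurable.

For lines in place of circles, the least possible dimension of $F$ was studied by Wolff \cite{W99} and determined by Orponen--Shmerkin \cite{OS} and Ren--Wang \cite{RW}. Circles bring a further difficulty, because they can be tangent. Wolff \cite{W97} overcame it to prove that a Borel set containing a circle of every radius has dimension $2$. His tangency bound \cite{W00}, proved with cell decompositions from computational geometry, was turned into multiplicity estimates by Schlag \cite{Sch} and K\"aenm\"aki--Orponen--Venieri \cite{KOV}.

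Liu \cite{Liu} treated general $0<s,t\le1$ and obtained
\begin{equation}\label{liu}
\dimH F\ge\max\{t/3+s,\ (2s-1)t+s\},
\end{equation}
the second bound by quoting \cite[Lemma 5.1]{KOV}. F\"assler, Liu and Orponen \cite{FLO} improved that bound to $s+\min\{s,t\}$ by a long multiscale argument, which again starts from Wolff's tangency bound. Zahl \cite{Z} extended their theorem to general curves using real algebraic geometry. Earlier, Pramanik, Yang and Zahl \cite{PYZ} had handled sets with a product structure by means of the lens-counting theorem of Marcus and Tardos \cite{MT}. There are also Fourier-analytic bounds, stronger for large $t$, which rest on local smoothing \cite{GHORT} and on refined decoupling \cite{X}.

Each of these routes depends on a substantial theorem from incidence geometry or Fourier analysis. Our purpose is to prove the following without any such input.

\begin{thm}\label{main1}
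Let $0<s\le1$ and $0<t\le3$. Every circular $(s,t)$-Furstenberg set $F$ satisfies
\[
\dimH F\ge s+\max\{t/3,\ \min\{s,t\}\}.
\]
In particular, \eqref{liu} holds for all $0<s,t\le1$.
\end{thm}

The last assertion holds because $(2s-1)t\le st\le\min\{s,t\}$ when $s,t\le1$. The bounds themselves are those of \cite{Liu,FLO}; our contribution is the proof. We treat them separately.

\begin{thm}\label{main2}
Under the hypotheses of Theorem \ref{main1}, $\dimH F\ge s+t/3$.
\end{thm}

\begin{thm}\label{main3}
Under the hypotheses of Theorem \ref{main1}, $\dimH F\ge s+\min\{s,t\}$.
\end{thm}

Let us describe the ideas and where they come from. Theorem \ref{main2} is proved by counting triples of points on a circle. This is Liu's argument, modelled on Wolff's for lines. We only shorten its geometric part, by using that the equations of two circles differ by an affine function.

The difficulty lies in Theorem \ref{main3}. Join two circles by an edge if they are almost internally tangent, and label the edge with the slope of the line through their centers. After a localisation, convexity forces the labels around a non-degenerate four-cycle to be increasing, with the middle gap at least twice the other two. This makes a certain weight at least $1$ on every such cycle. On the other hand, the total weight of all four-cycles is minus a sum of squares. So degenerate cycles must account for a logarithmic fraction of all cycles, and the Cauchy--Schwarz inequality bounds the number of edges, just as for a graph with no four-cycle.

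The use of a signed sum of squares to exploit the order of the edges in four-cycles is due to Pinchasi--Radoi\v{c}i\'c \cite{PR} and Marcus--Tardos \cite{MT}; see \cite{GMNPTV,JJMT} for edge-ordered graphs and sharp bounds. Its relevance to Wolff's problem was discovered in \cite{PYZ}. What we add is the inequality between the gaps, and a logarithmic weight adapted to it. They reduce the count to a few lines, and they apply directly to approximate tangencies and to weighted circles. Lenses, tangency rectangles and random sampling are therefore not needed.

To pass from tangencies to dimension, we show that on the set where the normalised multiplicity, maximised over all scales, is about $\lambda$, its integral is at most about $\sqrt\lambda$. This is a form of the bootstrap of Wolff and Schlag \cite{W97,Sch}, with the maximum taking the place of their induction on scales.

\begin{example}
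Theorem \ref{main3} is sharp for $t\le s$, as is well known. If $A,B\subset[1,2]$ are self-similar sets of dimensions $t$ and $s$, then $\{re^{i\alpha}:r\in A,\ \alpha\in B\}$ is a circular $(s,t)$-Furstenberg set of dimension $s+t$. For $t>s$, a sharp bound is conjectured in \cite{GHORT}.
\end{example}

Section 2 contains the discretisation and the geometric lemmas. Theorems \ref{main2} and \ref{main3} are proved in Sections 3 and 4, and the tangency bound in Section 5.

\section{Preliminaries}

We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$, and $f\sim g$ if $f\lesssim g\lesssim f$. Logarithms are in base $2$, and a number is \emph{dyadic} if it lies in $2^{\mathbb Z}$. Balls and squares are closed, $S^\rho(z)$ is the closed $\rho$-neighbourhood of $S(z)$, and $\cH^q_\infty$ is Hausdorff content. Throughout, $\delta=2^{-k}$ with $k$ a positive integer. Our circles will have parameters in
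\[
\Bz:=B\big((0,0,1),\tfrac1{10}\big)\subset\R^3_+ .
\]

\begin{defn}\label{system}
A \emph{$(\delta,s,t)$-system} consists of a finitely supported measure $\mu$ on $\Bz$ and a Borel measure $\nu_z$ on $S(z)$ for each $z\in\spt\mu$, all of mass at most $1$, such that
\[
\mu(B(w,\rho))\le\rho^t\quad(w\in\R^3,\ \rho\ge\delta),\qquad
\nu_z(B(p,\rho))\le\rho^s\quad(p\in\R^2,\ \rho>0).
\]
\end{defn}

Since the masses are at most $1$, these conditions persist when $s$ or $t$ is decreased. We obtain systems from Frostman's lemma \cite[Theorem 8.8]{M} by the usual pigeonholing.

\begin{lem}[Frostman]\label{frost}
Let $q>0$. Every compact set $Y$ in $\R^2$ or $\R^3$ carries a Borel measure of mass $\gtrsim\cH^q_\infty(Y)$ which gives each ball of radius $\rho>0$ mass at most $\rho^q$.
\end{lem}

\begin{lem}\label{disc}
Let $F$ be as in Theorem \ref{main1}, and let $0<s'<s$, $0<t'<t$ and $\gamma>\dimH F$. For infinitely many $k$ there are a family $\cQ$ of at most $\delta^{-\gamma}$ squares of side $\delta$ and a $(\delta,s',t')$-system with the following properties: each $\nu_z$ is supported on $\bigcup\cQ$, and $\mu$ and all the $\nu_z$ have the same mass $\kappa\sim k^{-2}$.
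\end{lem}

\begin{proof}
Countably many balls $B((x,r),r/10)$ cover $\R^3_+$, and one of them meets $K$ in a set of dimension greater than $t'$. After a translation and a dilation of the plane, we may thus assume that $K\subset\Bz$ and $\dimH K>t'$.

For each $j\ge1$, cover $F$ by dyadic squares $Q$ with $\sum\operatorname{side}(Q)^\gamma\le2^{-j}$. Let $\cQ_k$ consist of the squares of side $2^{-k}$ occurring in any of these covers, and let $F_k=\bigcup\cQ_k$. Then $\#\cQ_k\le2^{k\gamma}$, and each point of $F$ lies in infinitely many $F_k$.

If $\dimH Y>q$ and each point of $Y$ lies in infinitely many of the sets $Y_k$, then $\cH^q_\infty(Y_k)\ge k^{-2}$ for infinitely many $k$. Otherwise subadditivity would give $\cH^q_\infty(Y)\le\sum_{k\ge k_0}k^{-2}$ for all large $k_0$. Applied to $Y=F\cap S(z)$, this shows that each $z\in K$ lies in infinitely many of the sets
\[
K_k:=\{z\in K:\cH^{s'}_\infty(F_k\cap S(z))\ge k^{-2}\}.
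\]
Applied to $Y=K$, it then shows that $\cH^{t'}_\infty(K_k)\ge k^{-2}$ for infinitely many $k$.

Fix such a $k$ and put $\cQ=\cQ_k$. For $z\in K_k$, let $\nu_z$ be the measure on $F_k\cap S(z)$ given by Lemma \ref{frost}. To define $\mu$, apply that lemma to the closure of $K_k$, move the mass by at most $\delta$ onto a finite subset of $K_k$, and divide by $8$. Then $\mu(B(w,\rho))\le(2\rho)^{t'}/8\le\rho^{t'}$ for $\rho\ge\delta$. All these measures have mass $\gtrsim k^{-2}$, so we can scale them down to a common mass $\kappa\sim k^{-2}$ with $\kappa\le1$.
\end{proof}

Theorem \ref{main2} needs only the following fact, which plays the role of \cite[Lemma 2.5]{Liu}. From now on $z=(x,r)$ and $z'=(x',r')$.

\begin{lem}\label{three}
Let $z,z'\in\Bz$ and $0<\tau\le1$. If $S(z)\cap S^\rho(z')$ contains three points $p_1,p_2,p_3$ at mutual distances at least $\tau$, then $|z-z'|\lesssim\rho/\tau^2$.
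\end{lem}

\begin{proof}
The function $f(p)=(|p-x'|^2-r'^2)-(|p-x|^2-r^2)$ is affine with gradient $2(x-x')$, and $|f(p_i)|\lesssim\rho$. The altitude of the triangle $p_1p_2p_3$ from $p_1$ is $h_1=|p_1-p_2||p_1-p_3|/(2r)\gtrsim\tau^2$, and likewise for $h_2,h_3$. Writing $f$ in barycentric coordinates gives $|\nabla f|\le\sum_i|f(p_i)|/h_i\lesssim\rho/\tau^2$. Finally, $|r-r'|\le|x-x'|+\rho$.
\end{proof}

For Theorem \ref{main3} we describe a pair of circles by
\[
d=d(z,z'):=|x-x'|,\qquad \Delta=\Delta(z,z'):=\big|d-|r-r'|\big|,
\]
and by a sign $\sigma$ and a unit vector $\omega=\omega(z,z')$ chosen so that
\[
r-r'=\sigma|r-r'|,\qquad x'-x=\sigma d\,\omega .
\]
If $\Delta<d$, the choice is unique and $\omega(z,z')=\omega(z',z)$. If $\Delta=0<d$, the circles are internally tangent at $x+r\omega$. The next lemma is standard (see \cite{KW,W99}), and we include its proof.

\begin{lem}\label{two}
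Let $z,z'\in\Bz$. There is a number $b$ with $\Delta\le|b|\le3\Delta$ such that, for all unit vectors $e$,
\begin{equation}\label{power}
\dist(x+re,S(z'))\le\big|\,d|e-\omega|^2-b\,\big|\le3\dist(x+re,S(z')).
\end{equation}
Moreover, $S(z)\cap S^\rho(z')$ is covered by two arcs of length $\lesssim\rho/\sqrt{(d+\rho)(\Delta+\rho)}$ for every $\rho>0$.
\end{lem}

\begin{proof}
Put $p=x+re$ and $b=(d-|r-r'|)(r+r'-\sigma d)/r$. Then
\[
|p-x'|^2-r'^2=(r-\sigma d)^2-r'^2+\sigma rd|e-\omega|^2=\sigma r\big(d|e-\omega|^2-b\big).
\]
Both $(r+r'-\sigma d)/r$ and $(|p-x'|+r')/r$ lie in $[1,3]$. This proves the first assertion, and also that $b\le3d$.

Now suppose that $p\in S^\rho(z')$. If $d\le6\rho$, then $\Delta\lesssim\rho$ by \eqref{power}, and the second assertion is trivial. Otherwise $y=|e-\omega|$ satisfies $|y^2-b/d|\le3\rho/d$. This confines $y$ to an interval of length $\lesssim\rho/\sqrt{d(|b|+\rho)}$ inside $[0,\sqrt{7/2}]$. On that range, the angle $2\arcsin(y/2)$ between $e$ and $\omega$ is a Lipschitz function of $y$.
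\end{proof}

Our main tool is the following weighted variant of Wolff's tangency bound \cite{W00}. It is proved in Section 5.

\begin{lem}\label{tang}
Let $0<\eps\le R/100$ and $\theta=10\sqrt{\eps/R}$. Let $\mu$ be a finitely supported measure on $\R^3_+$ of mass at most $1$, which gives each ball of radius $R$ mass at most $n$. Let $G\subset(\spt\mu)^2$ be a symmetric set of pairs with $R/3\le d\le R$ and $\Delta\le\eps$. Suppose that
\begin{equation}\label{hyp}
\mu\{z'':(z,z'')\in G,\ |\omega(z,z'')-\omega(z,z')|\le\theta\}\le m\qquad\text{for all }(z,z')\in G .
\end{equation}
Then $(\mu\times\mu)(G)\lesssim\sqrt{mn}\,\log(R/\eps)$.
\end{lem}

\section{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $s',t',\gamma$ and take $k,\cQ,\mu,\nu_z,\kappa$ as in Lemma \ref{disc}. Let $\tau=(\kappa/6)^{1/s'}$, and let $T$ be the set of triples of points in $\R^2$ at mutual distances at least $\tau$. For each $z\in\spt\mu$, the product measure $\nu_z^3$ satisfies
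\[
\nu_z^3(T)\ge\kappa^3-3\kappa^2\tau^{s'}=\kappa^3/2 .
\]

Fix $Q_1,Q_2,Q_3\in\cQ$. The quantity $\nu_z^3(T\cap(Q_1\times Q_2\times Q_3))$ is at most $\delta^{3s'}$. If it is positive for both $z$ and $z'$, then $|z-z'|\lesssim\delta/\tau^2$ by Lemma \ref{three} with $\rho=2\delta$. It therefore vanishes outside a set of $\mu$-measure $\lesssim(\delta/\tau^2)^{t'}$. Summing over $Q_1,Q_2,Q_3$, we get
\[
\kappa^4/2\le\int\nu_z^3(T)\,d\mu(z)\lesssim\delta^{-3\gamma}\,\delta^{3s'}(\delta/\tau^2)^{t'} .
\]
Here $\kappa$ and $\tau$ decay only polynomially in $k$, and $k$ can be arbitrarily large. Hence $\gamma\ge s'+t'/3$. Let $\gamma\to\dimH F$, $s'\to s$ and $t'\to t$.
\end{proof}

\section{Proof of Theorem \ref{main3}}

Given a system and $0<u\le1$, define a measure and a bounded Borel function on $\R^2$ by
\[
\nu:=\int\nu_z\,d\mu(z),\qquad
M(p):=\sup_{\rho\ge\delta\text{ dyadic}}\rho^{-u}\mu\{z:p\in S^\rho(z)\}.
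\]

\begin{lem}\label{mult}
For every $(\delta,u,u)$-system and every $\lambda\ge1$,
\[
\nu\{M>\lambda\}\lesssim k^4\lambda^{-1/2}.
\]
\end{lem}

\begin{proof}
By summing a geometric series, it suffices to prove this bound for $X:=\{\lambda<M\le2\lambda\}$.

\medskip
\emph{Step 1. Reduction to pairs of circles.}
For $p\in X$, the terms with $\rho>1$ in the definition of $M(p)$ are less than $1$, so some term with $\rho\le1$ exceeds $\lambda$. Integrating over $X$ gives
\begin{equation}\label{start}
\lambda\,\nu(X)\le\sum_{\substack{\delta\le\rho\le1\\ \text{dyadic}}}\iint\rho^{-u}\,\nu_z(X\cap S^\rho(z'))\,d\mu(z)\,d\mu(z').
\end{equation}
For dyadic $R,\eps\in[\rho,2]$, let $G=G(\rho,R,\eps)$ be the symmetric set of pairs $(z,z')\in(\spt\mu)^2$ with
\[
X\cap S^\rho(z)\cap S^\rho(z')\ne\emptyset,\qquad R/2<d+\rho\le R,\qquad \eps/2<\Delta+\rho\le\eps .
\]
Every pair contributing to \eqref{start} lies in one of these sets. On $G$ the integrand is $\lesssim(R\eps)^{-u/2}$, by Lemma \ref{two}. There are $\lesssim k^3$ triples $(\rho,R,\eps)$. So the required bound $\lambda\,\nu(X)\lesssim k^4\sqrt\lambda$ follows once we show that
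\begin{equation}\label{pairs}
(\mu\times\mu)(G)\lesssim k\sqrt\lambda\,(R\eps)^{u/2}.
\end{equation}

\emph{Step 2. The case $\eps>R/100$.}
For $(z,z')\in G$ the two annuli meet, so $|r-r'|\le d+2\rho$ and $|z-z'|\le2R$. Thus $(\mu\times\mu)(G)\le(2R)^u\lesssim(R\eps)^{u/2}$.

\medskip
\emph{Step 3. The case $\eps\le R/100$.}
Since $\rho\le\eps$, all pairs in $G$ have $R/3\le d\le R$ and $\Delta\le\eps$. We verify \eqref{hyp}. Let $(z,z')\in G$. Choose $p\in X\cap S^\rho(z)\cap S^\rho(z')$ and a point $x+re\in S(z)$ within $\eps$ of $p$. This point is within $2\eps$ of $S(z')$, so \eqref{power} gives
\[
|e-\omega(z,z')|^2\le9\eps/d\le\theta^2 .
\]
Any $z''$ counted in \eqref{hyp} therefore has $|e-\omega(z,z'')|\le2\theta$. By \eqref{power} for the pair $(z,z'')$,
\[
\dist(p,S(z''))\le\eps+4R\theta^2+3\eps\le2^9\eps .
\]
As $M(p)\le2\lambda$, we conclude that \eqref{hyp} holds with $m=2\lambda(2^9\eps)^u$. Lemma \ref{tang} with $n=R^u$ now gives \eqref{pairs}.
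\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Fix $s',t',\gamma$ and take $k,\cQ,\mu,\nu_z,\kappa$ as in Lemma \ref{disc}. Put $u=\min\{s',t'\}$. The measure $\nu$ has mass $\kappa^2\sim k^{-4}$ and is supported on $\bigcup\cQ$. By Lemma \ref{mult}, there is $\lambda\sim k^{16}$ with $\nu\{M\le\lambda\}\ge\kappa^2/2$. If $Q\in\cQ$ contains a point $p$ with $M(p)\le\lambda$, then
\[
\nu(Q)\le\delta^{s'}\mu\{z:p\in S^{2\delta}(z)\}\le2\lambda\,\delta^{s'+u}.
\]
Summing over these squares gives $\kappa^2/2\le2\lambda\,\delta^{s'+u-\gamma}$. Since $k$ can be arbitrarily large, $\gamma\ge s'+\min\{s',t'\}$. Let $\gamma\to\dimH F$, $s'\to s$ and $t'\to t$.
\end{proof}

\begin{rem}
Lemma \ref{mult} also yields the $L^{3/2}$ form of Wolff's maximal inequality \cite{W97}, with a logarithmic loss. Let $V\subset\Bz$ have $\delta$-separated radii, and let $f=\sum_{z\in V}\chi_{S^\delta(z)}$. Take $u=1$, give each $z\in V$ the mass $\delta/3$, and let $\nu_z$ be one tenth of arc length. Then $f\le6M(p)$ on $B(p,\delta)$, and $M\le\delta^{-1}$. Hence
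\[
\int f^{3/2}=\sum_{z\in V}\int_{S^\delta(z)}f^{1/2}\lesssim\int M^{1/2}\,d\nu\lesssim\Big(\log\frac1\delta\Big)^5 .
\]
\end{rem}

\section{Proof of Lemma \ref{tang}}

We use two auxiliary lemmas. The first finds the shape of a four-cycle of tangent circles, and the second counts the edges of any graph whose four-cycles have that shape. Indices $i$ run over $\mathbb Z/4\mathbb Z$, and $g(\xi):=\sqrt{1+\xi^2}$.

\begin{lem}\label{cycle}
Let $\theta>0$, $c_i\in[3,4]$ and $\xi_i\in[-\frac12,\frac12]$. Suppose that the gaps $v_i:=\xi_{i+1}-\xi_i$ all satisfy $|v_i|>\theta$, and that
\begin{equation}\label{close}
\sum_i(-1)^ic_i=\sum_i(-1)^ic_i\xi_i=0,\qquad\Big|\sum_i(-1)^ic_i\,g(\xi_i)\Big|\le\theta^2 .
\end{equation}
Then, after a rotation or reflection of the cyclic sequence $(\xi_i)$, its gaps satisfy
\begin{equation}\label{shape}
0<v_1\le v_2/2\qquad\text{and}\qquad0<v_3\le v_2/2 .
\end{equation}
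\end{lem}

\begin{proof}
The hypotheses are invariant under rotations and reflections of the indices. So we may assume that $\xi_1$ is the smallest of the $\xi_i$ and that $\xi_2\le\xi_4$. Let $h$ be $g$ minus the affine function interpolating $g$ at $\xi_2$ and $\xi_4$ (the tangent, if $\xi_2=\xi_4$). By \eqref{close},
\[
|c_1h(\xi_1)+c_3h(\xi_3)|\le\theta^2 .
\]
For $|\xi|\le\frac12$ we have $h(\xi)=\frac12g''(\zeta)(\xi-\xi_2)(\xi-\xi_4)$ for some $|\zeta|\le\frac12$, and $g''(\zeta)\ge\frac23$. So both $c_1|h(\xi_1)|$ and $c_3|h(\xi_3)|$ exceed $\theta^2$, and $h(\xi_1)$, $h(\xi_3)$ must have opposite signs. As $h(\xi_1)>0$, this means that $\xi_1<\xi_2<\xi_3<\xi_4$.

Next, \eqref{close} gives $\sum_i(-1)^ic_i(\xi_i-\xi_1)=0$, that is,
\[
c_2v_1+c_4(v_1+v_2+v_3)=c_3(v_1+v_2).
\]
Since $c_2,c_4\ge3$ and $c_3\le4$, we obtain $2v_1+3v_3\le v_2$.
\end{proof}

Consider now a finite graph with a measure $\mu$ of mass $N$ on its vertices, and a label $\xi(zz')=\xi(z'z)\in[-\frac12,\frac12]$ on each edge. Tuples of vertices are measured by the product measure. A \emph{cycle} is a tuple $(z_1,z_2,z_3,z_4)$, with repetitions allowed, such that each $z_iz_{i+1}$ is an edge. It has labels $\xi_i=\xi(z_iz_{i+1})$ and gaps $v_i=\xi_{i+1}-\xi_i$. Given $0<\theta\le1$, we call it \emph{degenerate} if $|v_i|\le\theta$ for some $i$.

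\begin{lem}\label{graph}
Suppose that
\begin{enumerate}
\item[\rm(a)] for each edge $zz'$, the neighbours $z''$ of $z$ with $|\xi(zz'')-\xi(zz')|\le\theta$ have measure at most $m$;
\item[\rm(b)] every non-degenerate cycle satisfies \eqref{shape} after a rotation or reflection.
\end{enumerate}
Then the set of ordered pairs of adjacent vertices has measure $E\lesssim m^{1/2}N^{3/2}\log(2/\theta)$.
\end{lem}

\begin{proof}
Let $P$ be the measure of the triples $(z_1,z_2,z_3)$ for which $z_1z_2$ and $z_2z_3$ are edges. Let $Z$ be the measure of all cycles, and $Z_0$ that of the degenerate ones. Then
\begin{equation}\label{cs}
E^2\le NP,\qquad P^2\le N^2Z,\qquad Z_0\le4mP .
\end{equation}
The first two inequalities are Cauchy--Schwarz. The third follows from (a): if, say, $|v_4|\le\theta$, then $(z_1,z_2,z_3)$ confines $z_4$ to a set of measure at most $m$. With $L=\log(2/\theta)\ge1$, we claim that
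\begin{equation}\label{deg}
Z\le3L^2Z_0 .
\end{equation}
Together with \eqref{cs}, this gives $P\le12L^2mN^2$ and then $E^2\le12L^2mN^3$, as required.

Let $\phi$ be the odd function on $[-1,1]$ with $\phi(v)=0$ for $0\le v\le\theta$ and $\phi(v)=\log(1/v)$ for $\theta<v\le1$. Give each cycle the weight
\[
W:=\phi(v_1)\phi(v_3)+\phi(v_2)\phi(v_4).
\]
It is invariant under rotations and reflections, and $|W|\le2L^2$. For a non-degenerate cycle we may assume \eqref{shape}. Then $\phi(v_1)$ and $\phi(v_3)$ are at least $\phi(v_2)+1$. Also $-v_4=v_1+v_2+v_3>v_2$, so $|\phi(v_4)|\le\phi(v_2)$. Hence
\[
W\ge(\phi(v_2)+1)^2-\phi(v_2)^2\ge1\qquad\text{on non-degenerate cycles.}
\]
On the other hand, define
\[
H(z,z''):=\int\phi\big(\xi(z'z'')-\xi(zz')\big)\,d\mu(z'),
\]
where $z'$ runs over the common neighbours of $z$ and $z''$. Since $\phi$ is odd, $H(z'',z)=-H(z,z'')$. The two terms of $W$ have the same integral over all cycles, by rotation, so
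\[
\int_{\text{cycles}}W\,d\mu^4=2\iint H(z_1,z_3)H(z_3,z_1)\,d\mu(z_1)\,d\mu(z_3)=-2\iint H^2\,d\mu\,d\mu\le0 .
\]
Therefore $(Z-Z_0)-2L^2Z_0\le0$, which proves \eqref{deg}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tang}]
Regard $G$ as a graph, and partition $\R^3$ into a grid of half-open cubes of diameter $R/100$. Let $A,B$ be cubes joined by an edge, with endpoints $(x_0,r_0)\in A$ and $(x_0',r_0')\in B$, named so that $r_0>r_0'$. Edges have length between $R/3$ and $3R$. So no edge lies within one cube, and each cube belongs to $\lesssim1$ such pairs. As $\mu(A\cup B)\le2n$ and $\mu$ has mass at most $1$, it suffices to prove that
\begin{equation}\label{local}
(\mu\times\mu)(G\cap(A\times B))\lesssim m^{1/2}\mu(A\cup B)^{3/2}\log(R/\eps).
\end{equation}

Rotate the plane so that $x_0'-x_0=(\frac72a,0)$, where $a\ge\frac2{21}R$. For $z\in A$ and $z'\in B$, the vector $x'-x$ differs from $x_0'-x_0$ by at most $R/50\le a/2$, and $r-r'\ge R/3-\eps-R/50>0$. For each edge $zz'$ with $z\in A$ and $z'\in B$ we can thus write
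\begin{equation}\label{edge}
x'-x=ac\,(1,\xi),\qquad|r-r'-ac\,g(\xi)|\le\eps,\qquad\text{with } c\in[3,4],\ |\xi|\le\tfrac12 .
\end{equation}
Label this edge by $\xi$. We check the hypotheses of Lemma \ref{graph} for the graph induced on $A\cup B$, noting that $\theta\le1$.

The vector $\omega(z,z')=\omega(z',z)=(1,\xi)/g(\xi)$ is a $1$-Lipschitz function of $\xi$, so (a) follows from \eqref{hyp}. A cycle alternates between $A$ and $B$, and the increments of the centers and of the radii along it sum to zero. By \eqref{edge}, this gives \eqref{close}, because
\[
4\eps/a\le42\,\eps/R\le\theta^2 .
\]
So (b) follows from Lemma \ref{cycle}. Since $2/\theta\le R/\eps$, Lemma \ref{graph} yields \eqref{local}.
\end{proof}

\end{document}
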